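\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\SH}{\mathcal{H}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\MH}{\SM_{\mathrm{Higgs}}}
\newcommand{\MHod}{\SM_{\mathrm{Hod}}}
\newcommand{\MDH}{\SM_{\mathrm{DH}}}
\newcommand{\Mrep}{\SM_{\mathrm{rep}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the parabolic Deligne--Hitchin Torelli theorem]{A short proof of the Torelli theorem for the parabolic Deligne--Hitchin moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

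\begin{abstract}
We give a short proof of the theorem of Alfaya and G\'omez that the rank two parabolic Deligne--Hitchin moduli space determines the curve and its marked points, up to complex conjugation. No other Torelli theorem is used, and the concentration and coprimality hypotheses on the weights are removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,D)$ be a \emph{marked curve}, by which we mean a smooth connected complex projective curve of genus $g\ge 2$ with a set $D$ of $n\ge 1$ points. Deligne and Simpson \cite{Si} described the twistor space of Hitchin's moduli space \cite{Hi} by gluing the moduli spaces of $\lambda$-connections on $X$ and on the conjugate curve $\overline X$. Biswas, G\'omez, Hoffmann and Logares \cite{BGHL} proved a Torelli theorem for the resulting complex space. Alfaya and G\'omez \cite{AG1} constructed its parabolic analogue $\MDH(X,D,\alpha)$ and extended the theorem to it in rank two.

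Both proofs locate the moduli space of bundles inside the Deligne--Hitchin space by studying holomorphic vector fields, and then appeal to a Torelli theorem for that moduli space. Here we read $(X,D)$ directly from the discriminant of the Hitchin map.

Section \ref{section:Higgs} recalls parabolic Higgs bundles and constructs two explicit families of them: a section of the Hitchin map, and a rational curve in every fiber over the discriminant. In Section \ref{section:Disc} these families are used to show that the Higgs moduli space, as a complex manifold, determines $(X,D)$. In Section \ref{section:DH} we observe that the two Higgs moduli spaces inside $\MDH(X,D,\alpha)$ are detected by its compact analytic subsets of dimension at least two. This gives the following result (Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
Let $(X,D)$ be a marked curve, and let $\alpha$ be a generic full flag system of weights of rank two with $\alpha_1(x)+\alpha_2(x)\in\ZZ$ for all $x\in D$. Then the complex analytic space $\MDH(X,D,\alpha)$ determines the unordered pair $\{(X,D),(\overline X,D)\}$ up to isomorphism.
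\end{theorem}

The main theorem of \cite{AG1} is the case where, in addition, $g\ge3$, the weights are concentrated, and their total sum is odd.

Besides the definitions of the moduli spaces and basic complex geometry, we use three published facts. The Higgs moduli space is a connected manifold, its Hitchin fibers outside the discriminant are Prym varieties, and projective varieties satisfy biduality. The first two are also used in \cite{AG1}. That proof further requires the Torelli theorem of \cite{BBB}, the rationality of the moduli space of parabolic bundles, Faltings' codimension estimate, the properness of the Hitchin map, the Lagrangian property of the nilpotent cone, and Simpson's analysis of $\CC^*$-fixed points. None of these is needed here.

The idea of recognizing the discriminant by rational curves and then dualizing it is not new. It comes from Hwang and Ramanan \cite{HR} and, in the form closest to ours, from Biswas, G\'omez and Mu\~noz \cite[\S\S3--4]{BGM}. Alfaya and G\'omez \cite{AG2} adapted it to parabolic bundles, where the additional components of the discriminant give the marked points. Those papers start from an isomorphism of moduli spaces of bundles, so the induced map of Hitchin bases is algebraic and $\CC^*$-equivariant. Ours is only holomorphic, and we linearize it by the standard invariance of tangent cones. We also replace the description of the general singular fiber by one explicit Hecke curve, in the sense of Narasimhan and Ramanan \cite{NR}, through a point of the Hitchin section. For related work, see \cite{Ba} on holomorphic automorphisms of Higgs moduli spaces, \cite[\S5]{BHR} on the action of automorphisms on the fibers of the Deligne--Hitchin space, and \cite{GuL} for a discriminant argument with framed Higgs bundles.

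\section{Parabolic Higgs bundles}
\label{section:Higgs}

Let $K$ be the canonical bundle of $X$ and put $L=K(D)$. A full flag system of weights of rank two consists of real numbers $0\le\alpha_1(x)<\alpha_2(x)<1$ for $x\in D$. It is \emph{generic} if none of the sums $\sum_{x\in D}\pm(\alpha_2(x)-\alpha_1(x))$ is an integer. From now on all weights are as in Theorem \ref{thm:intro}, so that necessarily
$$\alpha_1(x)+\alpha_2(x)=1 .$$
Fix a line bundle $\xi$ of degree $-n$. This is the degree for which the bundles below have parabolic degree zero.

A \emph{parabolic Higgs bundle} is a rank two vector bundle $E$ with $\det E\cong\xi$, together with a line $\ell_x\subset E_x$ for each $x\in D$ and a traceless homomorphism $\Phi:E\to E\otimes L$ such that $\Phi(x)$ annihilates $\ell_x$. As the trace is zero, $\Phi(x)$ then sends $E_x$ into $\ell_x\otimes L_x$, so this is the usual strongly parabolic condition. It is \emph{stable} if every $\Phi$-invariant line subbundle $N\subset E$ satisfies
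$$\pardeg N:=\deg N+\sum_{x\in D,\ N_x\ne\ell_x}\alpha_1(x)+\sum_{x\in D,\ N_x=\ell_x}\alpha_2(x)<0 .$$
The weights are smaller than one, so a sufficient condition for stability is
\begin{equation}\label{eq:stable}
\deg N\le -n\quad\text{for every $\Phi$-invariant line subbundle $N$.}
\end{equation}

Let $\SM=\MH(X,D,\alpha,\xi)$ be the coarse moduli space of stable parabolic Higgs bundles. By genericity there are no strictly semistable ones. We regard
$$\SH=H^0(X,K^2(D)),\qquad d:=\dim\SH=3g-3+n\ge4,$$
as the space of sections of $L^2$ vanishing on $D$. \emph{The zeros of an element of $\SH$ are always counted as zeros of a section of $L^2$.} The Hitchin map and its discriminant are
$$h:\SM\longrightarrow\SH,\qquad h(E,\ell,\Phi)=-\det\Phi,$$
$$\Delta=\{q\in\SH : q\text{ vanishes to order at least two at some point of }X\}.$$
In particular $0\in\Delta$. Fibers of maps are given their reduced structure. We quote two standard facts.

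\begin{enumerate}
\item[(F1)] $\SM$ is a connected complex manifold \cite[\S2.1 and \S4]{BY}.
\item[(F2)] For $q\in\SH\setminus\Delta$, the fiber $h^{-1}(q)$ is isomorphic to an abelian variety of dimension $d$ (\cite[Proposition 3.6]{BNR}, \cite[Lemma 3.2]{GL}).
\end{enumerate}

The abelian variety in (F2) is the Prym variety of the smooth ramified double cover $y^2=q$ of $X$, whose genus is $g+d$. The parabolic structure plays no role in it: when $\det\Phi$ has only simple zeros, $\ell_x$ must be the kernel of $\Phi(x)\neq 0$, and there are no invariant line subbundles.

The degree of $\xi\otimes L$ is $2g-2$, so we can choose a line bundle $A$ with $A^2\cong\xi\otimes L$. Put $B=A\otimes L^{-1}$. Then
$$A\otimes B\cong\xi,\qquad \deg A=g-1,\qquad \deg B=1-g-n .$$
Our first family is Hitchin's section \cite{Hi}; see \cite{BAG} for the parabolic case.

\begin{lemma}\label{lemma:section}
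There is a morphism $s:\SH\to\SM$ with $h\circ s=\mathrm{id}$.
\end{lemma}

\begin{proof}
For $q\in\SH$ take
$$E=A\oplus B,\qquad \ell_x=B_x,\qquad \Phi=\begin{pmatrix}0&q\\ 1&0\end{pmatrix}.$$
Since $q$ vanishes on $D$, this is a parabolic Higgs bundle, and $-\det\Phi=q$. The summand $A$ is not invariant, so an invariant line subbundle has a nonzero projection to $B$. Hence \eqref{eq:stable} holds, and this family over $\SH$ defines $s$.
\end{proof}

\begin{proposition}\label{prop:Hecke}
A point $q\in\SH$ lies in $\Delta$ if and only if there is a nonconstant holomorphic map $\PP^1\to h^{-1}(q)$.
\end{proposition}

\begin{proof}
If $q\notin\Delta$ there is no such map, by (F2). Suppose that $q$ vanishes to order at least two at $p\in X$. Let $z$ be a section of $\SO_X(p)$ with divisor $p$, and put
$$V=A\oplus B(p),\qquad \Psi=\begin{pmatrix}0&q/z\\ z&0\end{pmatrix}:V\longrightarrow V\otimes L .$$
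Then $-\det\Psi=q$. Both $z$ and $q/z$ vanish at $p$, so
\begin{equation}\label{eq:vanish}
\Psi(V)\subset V(-p)\otimes L .
\end{equation}
For each line $t\subset V_p$ consider the Hecke modification
$$E^t=\ker(V\longrightarrow V_p/t),\qquad V(-p)\subset E^t\subset V .$$
It has determinant $\xi$, and by \eqref{eq:vanish} $\Psi$ restricts to a map $E^t\to E^t\otimes L$.

At $x\in D\setminus\{p\}$ we have $E^t_x=V_x$. There we let $\ell_x$ be the fiber of $B(p)$, which is annihilated by $\Psi(x)$ because $q/z$ vanishes at $x$. If $p\in D$, we take
$$\ell_p=V(-p)/E^t(-p)\ \subset\ E^t/E^t(-p)=E^t_p .$$
This line is also annihilated, since \eqref{eq:vanish} gives
$$\Psi(V(-p))\subset V(-2p)\otimes L\subset E^t(-p)\otimes L .$$
Using the tautological line over $\PP(V_p)\cong\PP^1$ in place of $t$, we obtain an algebraic family of parabolic Higgs bundles.

An invariant line subbundle $N\subset E^t$ is not contained in $A$, because $z\ne0$. So it has a nonzero projection to $B(p)$, and $\deg N\le 2-g-n\le-n$. By \eqref{eq:stable} all members of the family are stable, and we get a morphism $\PP^1\to h^{-1}(q)$.

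Finally, $\deg A>\deg B(p)$, so every homomorphism $A\to V$ is a scalar multiple of the inclusion. Hence $\Hom(A,E^t)\ne0$ if and only if $t=A_p$. The bundles $E^t$ are therefore not all isomorphic, and the morphism is not constant.
\end{proof}

\section{The Hitchin discriminant}
\label{section:Disc}

We write $\PP(W)$ for the space of lines in a vector space $W$. The dual $Y^\vee\subset\PP(W^*)$ of an irreducible closed subvariety $Y\subsetneq\PP(W)$ is the closure of the set of hyperplanes containing the tangent space to $Y$ at some smooth point. In particular the dual of a point is a hyperplane. Our third quoted fact is the biduality theorem.

\begin{enumerate}
\item[(F3)] $(Y^\vee)^\vee=Y$ \cite[Chapter 1, Theorem 1.1]{GKZ}.
\end{enumerate}

The line bundle $K^2(D)$ has degree $4g-4+n\ge 2g+1$, so it embeds $X$ in $\PP(\SH^*)$. The next lemma follows \cite[Proposition 4.2]{BGM} and \cite{AG2}.

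\begin{lemma}\label{lemma:dual}
The set $\Delta$ is the cone over a hypersurface $\PP(\Delta)\subset\PP(\SH)$. The duals of the irreducible components of $\PP(\Delta)$ are the curve $X\subset\PP(\SH^*)$ and the points of $D$.
\end{lemma}

\begin{proof}
A nonzero $q\in\SH$ defines a hyperplane in $\PP(\SH^*)$, and the divisor of $q$ is the sum of $D$ and the corresponding hyperplane section of $X$. This sum has a multiple point exactly when the hyperplane is tangent to $X$ or contains a point of $D$. Thus
$$\PP(\Delta)=X^\vee\cup\bigcup_{x\in D}x^\vee .$$
The pairs consisting of a point of $X$ and a hyperplane tangent at that point form a $\PP^{d-3}$-bundle over $X$. It maps onto $X^\vee$ with finite fibers, since no hyperplane contains $X$. So $X^\vee$ is an irreducible hypersurface in $\PP(\SH)\cong\PP^{d-1}$, as is each $x^\vee$. These are therefore the irreducible components, and (F3) gives their duals.
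\end{proof}

By Lemmas \ref{lemma:section} and \ref{lemma:dual}, $h^{-1}(\Delta)$ is a proper analytic subset of the connected manifold $\SM$. Consequently
\begin{equation}\label{eq:dense}
h^{-1}(\SH\setminus\Delta)\ \text{ is dense in }\SM .
\end{equation}

\begin{lemma}\label{lemma:linear}
Let $C\subset W$ and $C'\subset W'$ be the zero sets of nonconstant homogeneous polynomials on finite dimensional complex vector spaces. If a biholomorphism $f:W\to W'$ takes $C$ onto $C'$, then so does its derivative $df_0$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be square-free homogeneous equations of $C$ and $C'$, of degrees $m$ and $m'$. Both $Q$ and $Q'\circ f$ are reduced equations of the analytic hypersurface $C$, so $Q'\circ f=uQ$ for a nowhere vanishing holomorphic function $u$. Hence $Q'$ vanishes to order exactly $m$ at $b=f(0)$. This gives $m\le m'$, and by symmetry $m=m'$.

The polynomial $w\mapsto Q'(b+w)$ thus has no terms of degree less than $m'$, so it equals its top degree part $Q'(w)$. It follows that $Q'(f(w)-b)=u(w)Q(w)$. Comparing terms of degree $m$ at $w=0$ gives $Q'\circ df_0=u(0)Q$.
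\end{proof}

Objects attached to a second marked curve $(X',D')$ will carry a prime. We do not assume that $g=g'$ or $n=n'$.

\begin{proposition}\label{prop:TorelliHiggs}
If $\MH(X,D,\alpha,\xi)$ and $\MH(X',D',\alpha',\xi')$ are biholomorphic, then there is an isomorphism $X\to X'$ taking $D$ onto $D'$.
\end{proposition}

\begin{proof}
Let $F:\SM\to\SM'$ be a biholomorphism, and consider the holomorphic map
$$f=h'\circ F\circ s:\SH\longrightarrow\SH' .$$
For $q\notin\Delta$ the fiber $h^{-1}(q)$ is compact and connected by (F2), and it contains $s(q)$. So $h'\circ F$ is constant on it, with value $f(q)$. By \eqref{eq:dense},
$$h'\circ F=f\circ h\quad\text{on all of }\SM .$$
In the same way $h\circ F^{-1}=f'\circ h'$ for a holomorphic map $f':\SH'\to\SH$. Since $h$ and $h'$ are surjective, $f$ and $f'$ are mutually inverse.

Thus $F$ maps $h^{-1}(q)$ biholomorphically onto $h'^{-1}(f(q))$ for every $q\in\SH$, and Proposition \ref{prop:Hecke} shows that $f(\Delta)=\Delta'$. By Lemma \ref{lemma:linear}, the linear isomorphism $df_0$ also takes $\Delta$ onto $\Delta'$. The induced isomorphism $\PP(\SH^*)\to\PP(\SH'^*)$ takes the duals of the components of $\PP(\Delta)$ to the duals of the components of $\PP(\Delta')$. By Lemma \ref{lemma:dual}, it takes $X$ onto $X'$ and $D$ onto $D'$.
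\end{proof}

\section{The parabolic Deligne--Hitchin moduli space}
\label{section:DH}

We recall the definition given in \cite[\S\S4--5]{AG1}, which reads the same in genus two. Take $\xi=\SO_X(-D)$.\footnote{This is the sign required by the degree condition in \cite[\S4]{AG1}. The Higgs moduli spaces with determinants $\SO_X(-D)$ and $\SO_X(D)$ are identified by tensoring with $\SO_X(D)$, so the argument does not depend on this convention.} The Hodge moduli space $\MHod(X,D,\alpha,\xi)\to\CC$ has as its fiber over $\lambda$ the moduli space of stable parabolic $\lambda$-connections. These are defined like parabolic Higgs bundles, with $\Phi$ replaced by a $\CC$-linear map $\nabla:E\to E\otimes L$ satisfying
$$\nabla(\varphi e)=\varphi\nabla e+\lambda\, e\otimes \mathrm{d}\varphi$$
for local functions $\varphi$ and local sections $e$. One requires that $\nabla$ induce $\lambda\,\mathrm{d}$ on $\xi$, and that its residue at $x\in D$ act by $\lambda\alpha_2(x)$ on $\ell_x$ and by $\lambda\alpha_1(x)$ on $E_x/\ell_x$. The fiber over $0$ is $\MH(X,D,\alpha,\xi)$.

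Let $\Mrep$ be the subvariety of the affine variety
$$\Hom\bigl(\pi_1(X\setminus D),\mathrm{SL}(2,\CC)\bigr)/\!\!/\,\mathrm{SL}(2,\CC)$$
formed by the irreducible representations whose monodromy around each $x\in D$ has eigenvalues $e^{-2\pi i\alpha_j(x)}$, $j=1,2$. Taking the monodromy of $\lambda^{-1}\nabla$ identifies the part of the Hodge moduli space over $\CC^*$ with $\CC^*\times\Mrep$. The same holds for the conjugate curve $\overline X$ with weights $-\alpha$. The space $\MDH(X,D,\alpha)$ is obtained by gluing these two Hodge moduli spaces along $(\lambda,\rho)\mapsto(\lambda^{-1},\rho)$.

On $\overline X$, the weights $-\alpha$ are brought into $[0,1)$ by adding one to them and twisting the bundles by $\SO_{\overline X}(-D)$. They become $(1-\alpha_2,1-\alpha_1)=(\alpha_1,\alpha_2)$, and the parabolic degree remains zero. So, by construction, there is a holomorphic map
$$\pi:\MDH(X,D,\alpha)\longrightarrow\PP^1$$
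with the following two properties, which are all that we use.
\begin{enumerate}[(a)]
\item The fibers $\pi^{-1}(0)$ and $\pi^{-1}(\infty)$ are Higgs moduli spaces as in Section \ref{section:Higgs}, for $(X,D)$ and $(\overline X,D)$ respectively.
\item Every other fiber is biholomorphic to $\Mrep$, a locally closed subvariety of an affine space.
\end{enumerate}

\begin{lemma}\label{lemma:compact}
The set $\pi^{-1}(0)\cup\pi^{-1}(\infty)$ is the closure of the union of all compact irreducible analytic subsets of $\MDH(X,D,\alpha)$ of dimension at least two.
\end{lemma}

\begin{proof}
Let $Z$ be such a subset and let $\lambda\in\CC^*$. The compact analytic set $Z\cap\pi^{-1}(\lambda)$ is locally cut out in $Z$ by one equation, so it is empty or of positive dimension. By (b) and the maximum principle it is finite. Hence it is empty, and $Z\subset\pi^{-1}(0)\cup\pi^{-1}(\infty)$.

Conversely, by (a), (F2) and \eqref{eq:dense}, each of these two closed fibers has a dense subset which is a union of abelian varieties of dimension $d\ge2$.
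\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,D)$ and $(X',D')$ be marked curves. Let $\alpha$ and $\alpha'$ be generic full flag systems of weights of rank two on them, with integral sum at each marked point. If $\MDH(X,D,\alpha)$ and $\MDH(X',D',\alpha')$ are biholomorphic, then
$$\{(X,D),(\overline X,D)\}=\{(X',D'),(\overline{X'},D')\}$$
as unordered pairs of isomorphism classes of marked curves.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:compact}, a biholomorphism takes $\pi^{-1}(0)\cup\pi^{-1}(\infty)$ onto $\pi'^{-1}(0)\cup\pi'^{-1}(\infty)$. By (a) and (F1), the connected components of the first set are Higgs moduli spaces for $(X,D)$ and $(\overline X,D)$, and those of the second are Higgs moduli spaces for $(X',D')$ and $(\overline{X'},D')$. The biholomorphism matches these components in some order, and Proposition \ref{prop:TorelliHiggs} applies to each matched pair.
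\end{proof}

The argument of Lemma \ref{lemma:compact} is not particular to rank two. Sections \ref{section:Higgs} and \ref{section:Disc} do use the rank, both in the explicit families and in the fact that $\Delta$ is a cone, and we make no claim about higher rank.

\end{document}
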